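# Minimal leaves in the closure of an arbitrary central leaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viehmann and Wu showed that for GL₅ and minuscule μ, the closure of every central leaf contains the leaf of the fundamental alcove of every smaller Newton stratum. We prove a theorem of this kind for all unramified groups and all μ, under a condition on the two Newton points and for residue fields with at least four elements. For GLₙ we determine exactly when the statement holds. The Viehmann–Wu statement turns out to be true for GLₙ if and only if n ≤ 6. We also show that, for every prime p, the closure of every non-supersingular central leaf in the Siegel moduli space contains all superspecial points.

## 1. Introduction

Let $F$ be $\mathbb F_q((\epsilon))$, or the unramified extension of $\mathbb Q_p$ with residue field $\mathbb F_q$ and $\epsilon=p$. Put $k=\overline{\mathbb F}_q$. For a perfect $k$-algebra $R$ let $O_R$ be $R[[\epsilon]]$, respectively $W(R)$, and let $L_R=O_R[1/\epsilon]$, with $q$-Frobenius $\sigma$. We write $O,L$ when $R=k$.

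Let $G\supset B\supset T$ be a connected reductive group over $O_F$ with a Borel subgroup and a maximal torus, and let $K=G(O)$. The *central leaf* of $y\in G(L)$ is
$$\mathcal C_y=\{gy\sigma(g)^{-1}:g\in K\}.$$
We study its closure in the loop group $R\mapsto G(L_R)$. We write $[b]$ for the $\sigma$-conjugacy class of $b$, and $[b']\prec[b]$ for the usual strict order.

### Known results

Closures of *minimal* leaves, that is, leaves of fundamental alcoves, have been studied in response to Oort's question [Oo, 6.10]. The closure of a minimal leaf contains a minimal leaf of every smaller Newton stratum. See Harashita [Ha] for the Siegel case, Viehmann [Vi, Prop. 5.7] for unramified groups, and Higuchi–Harashita [HH] for an explicit construction. Higuchi [Hi] classified the boundary components of minimal leaves of $p$-divisible groups.

For *arbitrary* leaves, the best result I know is that of Viehmann and Wu [VW], proved by explicit matrix computations:

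> If $G=\mathrm{GL}_5$, $\mu$ is minuscule and $y\in K\epsilon^\mu K$, then $\overline{\mathcal C_y}$ contains the minimal leaf of every $[b']\prec[y]$.

In the Siegel case, the closure of any leaf is known to contain some supersingular point [Ch].

### New results

Call an element $\tau$ of the extended affine Weyl group *standard* if its Newton vector is dominant and $\tau$ has length zero in the centralizer of that vector. We then call $\mathcal C_\tau$ a *standard leaf*. If $G$ is split, or if the class is basic, the standard leaves are exactly the minimal leaves. For split $G$ each class contains just one (see §2).

Throughout, $[b']\prec[b]$ have dominant Newton points $\nu',\nu$. We let $\Sigma$ be the set of absolute simple roots whose coroots occur in $\nu-\nu'$.

**Theorem A.** Let $q\ge4$, and suppose that no root of $G$ is orthogonal to $\Sigma$. Then for every $y\in[b]$, the closure $\overline{\mathcal C_y}$ contains a standard leaf of $[b']$.

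**Theorem B.** Let $y\in K\epsilon^\mu K$ be non-basic in every $F$-simple factor of $G_{\rm ad}$. Let $\tau$ be the length zero element with the same image in $\pi_1(G)$ as $\mu$. Then $\mathcal C_\tau\subset\overline{\mathcal C_y}$ in each of the following cases:

1. $q\ge4$;
2. $q=3$ and $\mu$ is minuscule;
3. $G$ is split and $\mu$ is minuscule.

For $\mathrm{GL}_n$, call an index $i$ *common* if the polygons of $\nu$ and $\nu'$ coincide on $[i-1,i]$. Let $\nu^c$ consist of the entries $\nu'_i$ with $i$ common, and $\nu^m$ of the other entries of $\nu'$. Leaves are isomorphism classes of lattices in isocrystals. Let $H(\xi)$ be the minimal lattice with slopes $\xi$. For slopes in $[0,1]$, its $a$-number is
$$a(\xi)=\sum_i\min(\xi_i,1-\xi_i).$$

**Theorem C.** Let $G=\mathrm{GL}_n$.

1. Let $q$ be arbitrary, $\mu=(1^d,0^{n-d})$ and $[b]\in B(G,\mu)$. Every leaf in $[b]\cap K\epsilon^\mu K$ has $H(\nu')$ in its closure if and only if $a(\nu^c)\le1$. In particular, the Viehmann–Wu statement holds for $\mathrm{GL}_n$ if and only if $n\le6$.
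2. Let $q\ge4$. Every leaf in $[b]$ has $H(\nu')$ in its closure if and only if there is at most one common index.
3. In both settings, with no condition on $\nu^c$, the closure of each leaf contains $H(\nu^m)\oplus\Lambda^c$ for some lattice $\Lambda^c$ with slopes $\nu^c$.

Part 2 says that the hypothesis on $\Sigma$ in Theorem A is sharp for $\mathrm{GL}_n$.

**Corollary D.** For every prime $p$, the closure of every non-supersingular central leaf in the moduli space $\mathcal A_g\otimes k$ of principally polarized abelian varieties contains every superspecial point.

I do not know whether Theorem A holds in general for $q\le3$. I also do not claim that its hypothesis on $\Sigma$ is necessary for groups other than $\mathrm{GL}_n$.

The method is to degenerate one isocrystal and take the limits of all its lattices at once. A ramification argument shows that every limit is fixed by a large normal subgroup of an Iwahori subgroup of the $\sigma$-centralizer of $b'$. This forces the limit to be standard. The tame ramification computation is in the spirit of Deligne–Lusztig [DL, §9]. The obstruction in §6 uses ideas from Katz's Hodge–Newton decomposition [Ka] and de Jong's reverse slope filtration [dJ].

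## 2. Preliminaries

Let $\Phi$, $W$ and $\widetilde W$ be the absolute root system, the Weyl group and the extended affine Weyl group. A dot denotes a lift to $N_G(T)(L)$. Let $I\subset K$ be the preimage of $B$, and let $I^+$ be the kernel of the projection $\mathrm{pr}:I\to T$. We regard $K,I,I^+$ also as perfect group schemes over $k$, and embed $T(R)$ in $I(R)$ by Teichmüller lifts. Let $\mathbf a$ be the alcove of $I$ in the apartment $X_*(T)_{\mathbb R}$.

For $x\in\widetilde W$ and sufficiently divisible $N$, the map $(x\sigma)^N$ is translation by $N\nu_x$. This defines the Newton vector $\nu_x$. The element $x$ is *straight* if $\ell((x\sigma)^N)=N\ell(x)$ for all $N \ge 1$. We use the following facts, in which $C\supset k$ is any algebraically closed field.

**(P1)** The fundamental alcoves are the straight elements [Ni, Thm. 1.3]. If $x$ is straight, every element of $I(C)\dot xI(C)$ has the form $g\dot x\sigma(g)^{-1}$ with $g\in I(C)$ ([GHKR, Prop. 6.3.1], [Vi, Lemma 6.4]).

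**(P2)** If $[b']\prec[b]$, there are straight elements $x'<x$ in the Bruhat order that represent $[b']$ and $[b]$ [He, Thm. 3.1]. This statement depends only on $\widetilde W$ and $\sigma$.

**(P3)** Morphisms of isocrystals over $L$ are unchanged by extension to $L_C$, by the Dieudonné–Manin theorem. In particular, the $\sigma$-centralizer of $\dot x$ in $G(L_C)$ lies in $G(L)$. It centralizes $\nu_x$.

### Specialization

Let $V\supset k$ be a valuation ring with fraction field $C$ and residue field $\Omega$. Then
$$G(L_C)=G(L_V)\,I(C),\qquad G(L_V)\cap I(C)=I(V).$$
The first identity follows from the Bruhat decomposition, since $P/I\cong\mathbb P^1$ for each minimal parahoric $P\supsetneq I$. Reduction therefore defines a map
$$\mathrm{sp}:G(L_C)/I(C)\to G(L_\Omega)/I(\Omega),$$
which is functorial in the valued field.

For $y,y'\in G(L)$, say that $y$ *specializes to $y'$ over $V$* if there is $g\in K(C)$ such that $gy\sigma(g)^{-1}$ lies in $G(L_V)$ and reduces to $y'$. The leaf $\mathcal C_y$ is the image of the integral scheme $K$. Hence $y'\in\overline{\mathcal C_y}$ if and only if $y$ specializes to $y'$ over some $V$.

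### Standard elements

**Lemma 1.** Let $x\in\widetilde W$, and suppose that no wall whose root is orthogonal to $\nu_x$ separates $\mathbf a$ from $x\mathbf a$. Let $z\in W$ be the element that makes $\nu_x$ dominant and keeps the positive roots orthogonal to $\nu_x$ positive. Then $\tau=zx\sigma(z)^{-1}$ is standard.

*Proof.* Let $M_x$ and $M$ be the centralizers of $\nu_x$ and of $\nu_\tau=z\nu_x$. The linear part $w\sigma$ of $\tau\sigma$ fixes the dominant vector $\nu_\tau$. So $\sigma$ fixes it too, and $w\in W_M$. By hypothesis, $x\sigma$ stabilizes the $M_x$-alcove containing $\mathbf a$. The element $z$ carries this alcove to the $M$-alcove containing $\mathbf a$. ∎

A straight $x$ satisfies the hypothesis, since some minimal gallery from $\mathbf a$ to $\mathbf a+N\nu_x$ passes through $x\mathbf a$. So minimal leaves are standard. In a basic class, both "straight" and "standard" mean length zero.

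If $G$ is split, two standard elements of one class have the same $M$, and the same images in $\pi_1(M)_{\mathbb Q}$ and in $\pi_1(G)$. The kernel of $\pi_1(M)\to\pi_1(G)$ is torsion-free, so the two elements are equal.

## 3. The roots along which a gallery is folded

Choose $x'<x$ as in (P2). Write $x=s_1\cdots s_\ell\,\omega$ in reduced form, with $\ell(\omega)=0$. Choose $E\subset\{1,\dots,\ell\}$ such that deleting the $s_j$ with $j\in E$ leaves a reduced expression for $x'$. Put $n_j=1$ for $j\in E$ and $n_j=s_j$ otherwise.

Let $\alpha_j$ be the gradient of the simple affine root of $s_j$. For $j\in E$ put
$$\beta_j=s_1\cdots s_{j-1}\alpha_j,\qquad \beta'_j=n_1\cdots n_{j-1}\alpha_j,$$
where the elements act through their linear parts. Let $\theta,\theta'$ be the linear parts of $x\sigma,x'\sigma$.

Let $W_1$ be generated by the reflections in the roots $\theta^i\beta_j$, and let $\Phi_1$ be the union of the $W_1$-orbits of these roots. The lattice $X_1=\mathbb Z\Phi_1^\vee$ is generated by the $\theta^i\beta_j^\vee$.

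Let $w_j$ be the linear part of $s_1\cdots s_j(n_1\cdots n_j)^{-1}$. For $j\notin E$ we have $w_j=w_{j-1}$. For $j\in E$ we have $w_j=s_{\beta_j}w_{j-1}$ and $w_{j-1}\beta_j'=\beta_j$. Thus $\theta\theta'^{-1}=w_\ell\in W_1$, and telescoping gives
$$\lambda-\theta\theta'^{-1}\lambda=\sum_{j\in E}\langle\beta'_j,\lambda\rangle\beta_j^\vee\qquad(\lambda\in X_*(T)).\tag{1}$$

**Lemma 2.** Let $z$ be attached to $x'$ as in Lemma 1. Then $\Sigma\subset z\Phi_1$.

*Proof.* Take $N$ sufficiently divisible. Extend the two words periodically, twisting by $\omega\sigma$, to words for $(x\sigma)^N$ and $(x'\sigma)^N$. Consider the galleries
$$c_j=s_1\cdots s_j\mathbf a,\qquad c'_j=n_1\cdots n_j\mathbf a\qquad(0\le j\le N\ell).$$
By straightness, each crosses every wall at most once.

Let $W_1^{\rm a}$ be the affine Weyl group of $\Phi_1$. The second gallery is obtained from the first by folding along $\Phi_1$-walls. More precisely, $c'_j=v_jc_j$ with $v_j\in W_1^{\rm a}$, where $v_j$ changes only at the deleted letters, by the reflection in the wall crossed there. So the two galleries cross equally many walls whose roots are outside $\Phi_1$. This gives
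$$\sum_{\alpha\notin\Phi_1}|\langle\alpha,\nu_x\rangle|=\sum_{\alpha\notin\Phi_1}|\langle\alpha,\nu_{x'}\rangle|.\tag{2}$$

Now pass to the chambers of $W_1^{\rm a}$ and omit repetitions. The first gallery remains minimal, and the type of the second is a subword of its type. By the subword description of the Bruhat order, $v_{N\ell}$ is a product of reflections which, applied successively to $c_{N\ell}$, are each in a $\Phi_1$-wall separating the current alcove from $\mathbf a$.

Fix $o\in\mathbf a$. If a wall with root $\alpha$ separates $o$ from $o+\lambda$, then reflecting $o+\lambda$ in it replaces $\lambda$ by a point of the segment $[\lambda,s_\alpha\lambda]$. Since $v_{N\ell}(o+N\nu_x)=o+N\nu_{x'}$, the vector $\nu_{x'}$ is a convex combination, with positive coefficients, of some $\lambda_i\in W_1\nu_x$.

The sum in (2) is $W_1$-invariant, so (2) is a case of equality in the triangle inequality. Hence for each $\alpha\notin\Phi_1$, the numbers $\langle\alpha,\lambda_i\rangle$ are all $\ge0$ or all $\le0$.

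Take $\eta$ regular dominant and $t>0$ small. The vector $\nu_{x'}+t\eta$ lies in the Weyl chamber $\mathfrak c$ that $z$ carries to the dominant chamber. Let $u_i\mathfrak c$, with $u_i\in W$, be the chamber containing $\lambda_i+t\nu_{x'}+t^2\eta$. By the previous paragraph, only roots of $\Phi_1$ separate $\mathfrak c$ from $u_i\mathfrak c$.

Since $\Phi_1$ is stable under its own reflections, induction along a reduced word shows that $u_i$ is a product of reflections in $\mathfrak c$-simple roots lying in $\Phi_1$. Moreover $\lambda_i=u_iz^{-1}\nu$. So each $\nu-z\lambda_i$ lies in the span of the coroots of the simple roots in $z\Phi_1$. The same then holds for $\nu-\nu'$. ∎

## 4. Limits have many automorphisms

Let $\tau$ be a standard element of $[b']$, and let $M$ be the centralizer of $\nu'$. If $\alpha\notin\Sigma$ is a simple root of $M$, then
$$0\le\langle\alpha,\nu\rangle=\langle\alpha,\nu-\nu'\rangle\le0.$$
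Therefore
$$\text{every simple root of $M$ lies in $\Sigma$ or is orthogonal to $\Sigma$.}\tag{3}$$
So the root system $\Phi_\Sigma$ spanned by $\Sigma$ is stable under $W_M$, as well as under $\sigma$. Thus $\delta=\mathrm{Ad}(\dot\tau)\circ\sigma$ acts on $T_\Sigma(k)=\mathbb Z\Sigma^\vee\otimes k^\times$. Define

- $I^\delta$, the group of $\delta$-fixed elements of $I$;
- $A\subset I^\delta$, the image of the finite group $T_\Sigma(k)^\delta$;
- $\mathcal N$, the normal closure of $A$ in $I^\delta$.

Let $V_0$ be the valuation ring of the Hahn series field $C_0=k((\pi^{\mathbb R}))$, which is complete and algebraically closed.

**Proposition 3.** There is a standard $\tau$ in $[b']$, with a lift $\dot\tau$, that has the following property. For every $y\in[b]$ there is $h\in G(L)$ such that $\mathcal N$ fixes $hI$ and $y$ specializes over $V_0$ to $h^{-1}\dot\tau\sigma(h)$.

No hypothesis on $q$ or $\Sigma$ is needed here.

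*Proof.* We keep the notation of §3.

**Step 1: a family and its limit map.** Let $\psi_j:\mathrm{SL}_2\to G_L$ be attached to the simple affine root of $s_j$. Put
$$u_j(t)=\psi_j\begin{pmatrix}1&0\\ [t]&1\end{pmatrix},\qquad \dot s_j=\psi_j\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
For $t\neq0$ and $a\in T$, a computation in $\mathrm{SL}_2$ gives
$$u_j(t)\in I^+\alpha_j^\vee(t)^{-1}\dot s_jI^+,\qquad a^{-1}u_j(t)a=u_j(\alpha_j(a)t).\tag{4}$$
Let $\dot n_j=1$ for $j\in E$ and $\dot n_j=\dot s_j$ otherwise, and put $\dot n=(\dot n_j)$. Write $\Pi(p_1,\dots,p_\ell)=p_1\cdots p_\ell\dot\omega$. We take $\dot x=\Pi(\dot s_1,\dots,\dot s_\ell)$ and $\dot x'=\Pi(\dot n)$, and denote their $\sigma$-centralizers in $I$ by $I_x$ and $I_{x'}$.

Choose $\mathbb Q$-linearly independent real numbers $r_j>0$ for $j\in E$. Let $\dot n(\pi)$ be obtained from $\dot n$ by putting $u_j(\pi^{r_j})$ in each position $j\in E$. Then $\xi_0=\Pi(\dot n(\pi))\in G(L_{V_0})$ reduces to $\dot x'$. By (4) and (P1),
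$$\xi_0=g_0\dot x\sigma(g_0)^{-1}\qquad\text{for some } g_0\in I(C_0).$$
Define $f:G(L)/I\to G(L)/I$ by $f(h_0I)=\mathrm{sp}(g_0h_0)$.

Let $y=h_0^{-1}\dot x\sigma(h_0)$. Write $g_0h_0=\tilde h\,i$ with $\tilde h\in G(L_{V_0})$ and $i\in I(C_0)$, and let $h_1$ be the reduction of $\tilde h$. Then $iy\sigma(i)^{-1}=\tilde h^{-1}\xi_0\sigma(\tilde h)$. Hence
$$y\text{ specializes over $V_0$ to }h_1^{-1}\dot x'\sigma(h_1),\qquad\text{where } h_1I=f(h_0I).\tag{5}$$
It remains to find automorphisms that fix the image of $f$ pointwise.

**Step 2: a generic translate.** Let $Y=\prod_jI\dot n_jI$, an integral perfect scheme. The connected group $\mathbf I=I^\ell$ acts on $\ell$-tuples by
$$(i_0,\dots,i_{\ell-1})\cdot(p_j)=(i_{j-1}p_ji_j^{-1}),\qquad i_\ell:=\dot\omega\sigma(i_0)\dot\omega^{-1}.$$
Under $\Pi$, this action becomes $\sigma$-conjugation by $i_0$.

As the word for $x'$ is reduced, the fibres of $\Pi$ on $Y$ are the orbits of the subgroup $\{i_0=1\}$. So by (P1), $\mathbf I$ acts transitively on $Y$ over every algebraically closed field. By (P3), the stabilizer of $\dot n$ consists of the $k$-points
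$$\big((\dot n_1\cdots\dot n_j)^{-1}u\,(\dot n_1\cdots\dot n_j)\big)_{0\le j<\ell},\qquad u\in I_{x'}.\tag{6}$$

Let $\Omega$ be an algebraic closure of the function field $k(\mathbf I)$, and let $\mathbf i=(i_j)\in\mathbf I(\Omega)$ be the generic point. The point $\mathbf i\cdot\dot n$ embeds $\kappa=k(Y)$ in $\Omega$. Transitivity over $\bar\kappa$ and (6) show that $\Omega=\bar\kappa$. We obtain a homomorphism
$$\rho':\mathrm{Gal}(\Omega/\kappa)\to I_{x'},\qquad\gamma(i_0)=i_0\rho'(\gamma).$$
It is surjective, because right translation by each element (6) is an automorphism of $k(\mathbf I)$ over $\kappa$.

Let $V$ be the valuation ring of $C=\Omega((\pi^{\mathbb R}))$, and put $\mathbf p=(p_j)=\mathbf i\cdot\dot n(\pi)$. For $j\in E$ we can write
$$p_j=u_j(t_j)\,p'_j,\qquad p'_j\in I(V),\quad \mathrm{val}(t_j)=r_j.$$
Indeed, $i_{j-1}$ acts on the projective line belonging to $s_j$ by a Möbius transformation over $\Omega$ that fixes $0$. For $j\notin E$ put $p'_j=p_j$.

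The point $\mathbf p'=(p'_j)\in Y(V)$ reduces to the generic point $\mathbf i\cdot\dot n$. It is therefore given by an embedding $\iota:\kappa\to V$ that lifts the inclusion $\kappa\subset\Omega$.

Let $\mathcal K\subset C$ be the perfect closure of $\iota(\kappa)(t_j:j\in E)$. Then $\mathbf p$ is defined over $\mathcal K$. Distinct monomials in the $t_j$ have distinct valuations, so the residue field of $\mathcal K$ is exactly $\kappa$. Let $\overline{\mathcal K}$ be the algebraic closure of $\mathcal K$ in $C$, and let $D\subset\mathrm{Gal}(\overline{\mathcal K}/\mathcal K)$ be the decomposition group. It is compact and surjects onto $\mathrm{Gal}(\Omega/\kappa)$. We may thus regard $\rho'$ as a continuous surjection $D\to I_{x'}$.

**Step 3: equivariance.** Put $g=i_0g_0$. Then $\Pi(\mathbf p)=g\dot x\sigma(g)^{-1}$ is defined over $\mathcal K$. By (P1) and (P3), $g\in I(\overline{\mathcal K})$, and there is a continuous homomorphism
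$$\rho:D\to I_x,\qquad\gamma(g)=g\rho(\gamma).$$
For $h_0\in G(L)$ we have $\mathrm{sp}(gh_0)=i_0f(h_0I)$, and $f(h_0I)$ is defined over $k$. Applying $\gamma\in D$ gives
$$f(\rho(\gamma)h_0I)=\rho'(\gamma)f(h_0I).$$
Thus $\mathcal N_1=\rho'(\ker\rho)$ fixes the image of $f$ pointwise. It is normal in $I_{x'}$ because $\rho'$ is surjective.

**Step 4: tame ramification.** Let $T_1$ be the torus with cocharacter group $X_1$, and let $e:T_1\to T$ be the natural map. Let $\phi,\phi'$ be the endomorphisms of these tori given on cocharacters by $q\theta,q\theta'$. On $T$ they equal $\mathrm{Ad}(\dot x)\sigma$ and $\mathrm{Ad}(\dot x')\sigma$. We claim that
$$e\big(T_1(k)^{\phi'}\big)\subset\mathcal N_1.\tag{7}$$

Let $\hat\Omega$ be the algebraic closure of $\iota(\kappa)$ in $C$. Reduction is a $D$-equivariant isomorphism $\hat\Omega\to\Omega$. Let $\hat{\mathbf i}=(\hat i_j)\in\mathbf I(\hat\Omega)$ correspond to $\mathbf i$, so that $\mathbf p'=\hat{\mathbf i}\cdot\dot n$.

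The $j$-th entry of $\hat{\mathbf i}^{-1}\cdot\mathbf p$ is $\dot s_j$ for $j\notin E$, and is $\hat i_{j-1}^{-1}u_j(t_j)\hat i_{j-1}$ for $j\in E$. Put
$$\hat t_j=\alpha_j(\mathrm{pr}\,\hat i_{j-1})\,t_j,\qquad c=\prod_{j\in E}\beta_j^\vee(\hat t_j)\in T_1(\overline{\mathcal K}).$$
By (4), and since the word for $x$ is reduced,
$$(\hat i_0^{-1}g)\,\dot x\,\sigma(\hat i_0^{-1}g)^{-1}\in I^+e(c)^{-1}\dot xI^+.\tag{8}$$

Let $m=[X_1:(1-q\theta)X_1]$, which is prime to $p$. Put
$$\lambda_j=m(1-q\theta)^{-1}\beta_j^\vee\in X_1,\qquad d=\prod_{j\in E}\lambda_j(\hat t_j^{\,1/m}).$$
Then $d\,\phi(d)^{-1}=c$. By (8), the element $\mathrm{pr}(\hat i_0^{-1}g)\,e(d)$ is fixed by $\phi$, so it lies in $T(k)$ and is fixed by $D$. Therefore
$$\mathrm{pr}\,\rho(\gamma)=\mathrm{pr}\,\rho'(\gamma)\cdot e\big(\gamma(d)/d\big)^{-1}\qquad(\gamma\in D).\tag{9}$$

We next show that $\gamma(d)/d$ takes every value in $T_1(k)^\phi$ as $\gamma$ runs through the inertia group $\ker(D\to\mathrm{Gal}(\Omega/\kappa))$. Since the $r_j$ are independent, adjoining the $\hat t_j^{\,1/m}$ to $\mathcal K\hat\Omega$ gives a totally ramified extension with group $\mu_m^E$. So the values form the subgroup generated by the $\lambda_j(\zeta)$, where $\zeta$ is a primitive $m$-th root of unity. The map
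$$X_1/(1-q\theta)X_1\to T_1(k)^\phi,\qquad\lambda\mapsto\big(m(1-q\theta)^{-1}\lambda\big)(\zeta),$$
is an isomorphism. On its source $\theta^{-1}$ acts as multiplication by $q$, so the source is generated by the $\beta_j^\vee$ alone. This proves the assertion.

Now let $a\in T_1(k)^{\phi'}$, and choose $\gamma\in D$ with $\rho'(\gamma)=e(a)$. By (6), $\gamma(\hat t_j)=\beta'_j(e(a))\,\hat t_j$. By (1),
$$\gamma(c)/c=a\cdot(\theta\theta'^{-1}a)^{-1}=a\,\phi(a)^{-1}.$$
Hence $\gamma(d)/d\in a\,T_1(k)^\phi$. Multiplying $\gamma$ by an inertia element does not change $\rho'(\gamma)$, and we can use this to arrange $\gamma(d)/d=a$. Then (9) gives $\rho(\gamma)\in I^+$.

The group $I^+$ is pro-unipotent in characteristic $p$, while $a$ has order prime to $p$. So any limit point $\gamma_\infty$ of the sequence $\gamma^{p^{n!}}$ satisfies $\rho(\gamma_\infty)=1$ and $\rho'(\gamma_\infty)=e(a)$. This proves (7).

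**Step 5: conclusion.** Let $z$ be as in Lemma 2, with a lift $\dot z\in K$. Put $\dot\tau=\dot z\dot x'\sigma(\dot z)^{-1}$ and $h=\dot zh_1$. By Lemma 1, $\tau$ is standard.

Conjugation by $\dot z$ carries $I\cap M_{x'}(L)$ to $I\cap M(L)$. By (P3) it therefore carries $I_{x'}$ to $I^\delta$. By Lemma 2 and (7), the normal subgroup $\dot z\mathcal N_1\dot z^{-1}$ contains $A$, hence $\mathcal N$. It fixes $hI$, and (5) completes the proof. ∎

## 5. Fixed points

For a simple affine root $a$, the group $I^+$ acts on $I\dot s_aI/I\cong k$ by translations, through a homomorphism $\chi_a:I^+\to k$. For $t\in T(k)$ we have $\chi_a(tut^{-1})=a(t)\chi_a(u)$, where $a(t)$ is the value of the gradient of $a$ at $t$.

**Lemma 4.** Let $\tau$ have length zero and put $\delta=\mathrm{Ad}(\dot\tau)\sigma$. Let $P\supset I$ be a $\delta$-stable parahoric subgroup, with set of simple affine roots $S_0$ and pro-unipotent radical $P^+$. For each simple affine root $a\notin S_0$ and each $g\in P$, there is a $\delta$-fixed $u\in P^+$ with $\chi_a(g^{-1}ug)\ne0$.

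*Proof.* Let $G_1$ be the $F$-simple factor of the simply connected cover of $G_{\rm der}$ to which $a$ belongs. Let $v$ be the point of its closed base alcove at which the roots in $S_0$ vanish and the other simple affine roots take a common value $r>0$. Both $\delta$ and $P$ fix $v$.

The Moy–Prasad quotient $\mathsf V=G_1(L)_{v,r}/G_1(L)_{v,r+}$ is a finite-dimensional $k$-vector space [MP]. The group $P$ acts on it linearly, and $\delta$ acts by a $q$-semilinear bijection. The map $\chi_a$ induces a nonzero linear form on $\mathsf V$, namely the coordinate of the root space of $a$. By Lang's theorem, $\mathsf V^\delta$ spans $\mathsf V$, and its elements lift to $\delta$-fixed elements of $G_1(L)_{v,r}$. The image in $P^+$ of one of these lifts has the required property. ∎

Taking $P=I$, we see that $I^\delta$ fixes no alcove adjacent to $\mathbf a$ in the building. An element of $I$ that fixes an alcove also fixes every minimal gallery from $\mathbf a$ to that alcove. Hence **$\mathbf a$ is the only alcove fixed by $I^\delta$.**

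**Lemma 5.** Let $\tau$ be standard and put $\delta=\mathrm{Ad}(\dot\tau)\sigma$. Let $\mathcal N$ be a normal subgroup of $I^\delta$ containing a subgroup $A\subset T(k)$ on which no root is trivial. If $\mathcal N$ fixes $hI$, then $h^{-1}\dot\tau\sigma(h)$ lies in a standard leaf.

*Proof.* Let $I\dot wI/I$ be the cell containing $hI$. It has coordinates, given by root subgroups, on which $T(k)$ acts through roots. So its only $A$-fixed point is $\dot wI$. By normality, every point of the orbit $I^\delta hI/I$ is fixed by $A$. Hence $hI=\dot wI$, and all of $I^\delta$ fixes this point.

Let $M$ be the centralizer of $\nu_\tau$. The group $I^\delta=(I\cap M(L))^\delta$ then fixes the $M$-alcove containing $w\mathbf a$. By the preceding remark applied to $M$, this is the $M$-alcove containing $\mathbf a$. It is stable under $\tau\sigma$, so no wall of $M$ separates $w\mathbf a$ from $\tau\sigma(w\mathbf a)$.

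Thus $w^{-1}\tau\sigma(w)$ satisfies the hypothesis of Lemma 1, and its leaf is standard. ∎

From now on $\tau$, $A$, $\mathcal N$ and $h$ are as in Proposition 3.

**Lemma 6.** Let $q\ge4$. Let $R\subset\Phi_\Sigma^\vee$ span $\mathbb Q\Sigma^\vee$ and be stable under the linear part $\vartheta$ of $\tau\sigma$. If $\chi\in X^*(T)$ satisfies $0<\max_{\lambda\in R}|\langle\chi,\lambda\rangle|\le2$, then $\chi$ is nontrivial on $A$.

*Proof.* Otherwise $\chi|_{T_\Sigma}$ factors through the separable isogeny $q\vartheta-1$. So $\chi=\chi_1\circ(q\vartheta-1)$ on $\mathbb Z\Sigma^\vee$, with $\chi_1$ integral and nonzero. Then
$$\max_R|\chi|\ge(q-1)\max_R|\chi_1|\ge3,$$
a contradiction. ∎

**Proof of Theorem A.** Each root of $G_2$ is orthogonal to another root. So the hypothesis forces every component of $\Phi$ of type $G_2$ to lie in $\Phi_\Sigma$. Let $R$ be $\Phi_\Sigma^\vee$ with the long coroots of these components removed. Then Lemma 6 applies to every root. The theorem follows from Proposition 3 and Lemma 5. ∎

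For small $q$ we use the following observation.

**(N)** For a prime power $Q$ and $r\ge2$, the characters $\zeta\mapsto\zeta^{Q^i}$, $0\le i<r$, of the norm-one group of $\mathbb F_{Q^r}/\mathbb F_Q$ are nontrivial and pairwise distinct. Indeed, this group is cyclic of order greater than $Q^{r-1}$.

**Proof of Theorem B.** Take $[b]=[y]$, and let $[b']$ be the basic class below it. Then $\Sigma$ is the set of all simple roots. Specialization preserves the image in $\pi_1(G)$, so case 1 follows from Theorem A.

In cases 2 and 3, replace $(\dot\tau,h)$ by $(\dot\omega_1^{-1}\dot\tau\sigma(\dot\omega_1),\dot\omega_1^{-1}h)$ for a suitable $\omega_1$ of length zero. This preserves the conclusion of Proposition 3, and lets us assume that $h$ has trivial image in $\pi_1(G)$. Then $\tau$ is the element in the theorem, and we may regard $hI$ as an alcove of the building.

*Claim: if $a$ is the affine node of a component of the affine Dynkin diagram, then $a$ is nontrivial on $A$.*

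For a node $a'$ with $\delta$-orbit of length $n$ and for $\zeta\in\mathbb F_{q^n}^\times$, the group $A$ contains $\prod_{i<n}(\delta^ia')^\vee(\zeta^{q^i})$. The value of $a$ on this element is $\zeta^{e(a')}$, where
$$e(a')=\sum_{i=0}^{n-1}q^i\langle a,(\delta^ia')^\vee\rangle.$$
There are three possibilities.

- *We have $\delta a\ne a$, and the orbit of $a$ contains no neighbour of $a$.* Then $e(a)=2$, while $q^n-1\ge3$.
- *The orbit of $a$ contains a neighbour of $a$.* Two special nodes are adjacent, so the component has type A. Let $\delta^d$ be the first power preserving it, and put $Q=q^d$. If $\delta^d$ is a rotation, it is transitive on the nodes and (N) applies. Otherwise it exchanges $a$ with a neighbour and $G$ is not split, so $q=3$. Then $e(a)=2-Q$ is not divisible by $Q^2-1$.
- *We have $\delta a=a$.* The component is then an $F$-simple factor, in which $\mu$ is minuscule and non-central. So $\tau$ moves $a$, and the factor cannot be split. Hence $q=3$ and the affine diagram is simply laced. For a neighbour $a'$ of $a$ we get $e(a')=-(q^n-1)/2$, which is not divisible by $q^n-1$.

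This proves the claim.

Let $S_0$ be the set of simple affine roots that are trivial on $A$. It is $\delta$-stable, and by the claim it defines a parahoric $P\subset K$. It suffices to show that $h\in P$.

Suppose not. A minimal gallery from $I$ to $hI$ is fixed by $\mathcal N$. It contains an alcove in $gI\dot s_aI/I$ for some $g\in P$ and some $a\notin S_0$. Choose $u$ as in Lemma 4, and choose $t\in A$ with $a(t)\ne1$. Since $t$ is central in $P/P^+$,
$$\chi_a\big(g^{-1}\,tut^{-1}u^{-1}\,g\big)=(a(t)-1)\,\chi_a(g^{-1}ug)\ne0.$$
So $tut^{-1}u^{-1}\in\mathcal N$ has no fixed point in $gI\dot s_aI/I$. This is a contradiction. ∎

## 6. The general linear group

We identify $y\in\mathrm{GL}_n(L)$ with the lattice $\Lambda=O^n$ in the isocrystal $(L^n,\varphi=y\sigma)$. For $\mu$ as in Theorem C(1) we obtain the *Dieudonné lattices*, those stable under $\varphi$ and $\epsilon\varphi^{-1}$. This condition is preserved by specialization.

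An index $i$ is common exactly when the coordinate character $e_i$ is orthogonal to $\Sigma$. By (3), each isoclinic block of $\nu'$ consists either entirely of common indices or entirely of non-common ones. In the second case its roots lie in $\Phi_\Sigma$. In the minuscule setting, entries $0$ and $1$ of $\nu'$ are always common, so $\nu^m$ has no integral entry.

### 6.1. Existence

**Proof of Theorem C(3).** Write $L^n=N^m\oplus N^c$ according to the two kinds of indices. The group $A$ acts trivially on $N^c$. We claim that it acts on the coordinate lines of $N^m$ through distinct nontrivial characters.

For $q\ge4$ this is Lemma 6, applied to $e_i$ and $e_i-e_j$. In the minuscule setting, each cycle of $\tau$ on the non-common indices has length $r\ge2$ and lies in one isoclinic block. So $A$ contains the norm-one group of $\mathbb F_{q^r}/\mathbb F_q$ supported on that cycle, and the claim follows from (N).

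The order of $A$ is prime to $p$, so every lattice in the chain $hI$ splits along $N^m\oplus N^c$. The $N^m$-parts form a complete lattice chain fixed by $\mathcal N$. The group $I^\delta$ is the product of the corresponding groups for $N^m$ and $N^c$. So Lemma 5 applies to $\mathrm{GL}(N^m)$ and gives $hO^n\cap N^m\cong H(\nu^m)$. ∎

The "if" parts of C(1) and C(2) follow. A lattice of rank at most one is minimal. A Dieudonné lattice is the direct sum of its parts of slope $0$, of slope $1$, and of slopes in $(0,1)$. If $a(\nu^c)\le1$, the last part of $\Lambda^c$ is zero, or has rank $r$ and slope $1/r$ or $(r-1)/r$. Such Dieudonné lattices are unique up to isomorphism, so $\Lambda^c\cong H(\nu^c)$.

### 6.2. An obstruction

Let $\Lambda\subset N$ and $\Lambda'\subset N'$ be lattices in isocrystals with slopes $\nu$ and $\nu'$. Write $N_\lambda$ for the part of slope $\lambda$. Let $N_1$ be the sum of the $N_\lambda$ with $\lambda$ occurring in $\nu^c$, and $N_2$ the sum of the others. Let $N'^c\subset N'$ be the part with slopes $\nu^c$.

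**Proposition 7.** Suppose that $\Lambda=\Lambda_1\oplus\Lambda_2$ with $\Lambda_i\subset N_i$, and that $\Lambda$ specializes to $\Lambda'$. Then there are subisocrystals $N^0\subset N^{\rm b}\subset N_1$ such that
$$\Lambda'\cap N'^c\cong(\Lambda_1\cap N^{\rm b})/(\Lambda_1\cap N^0).$$

*Proof.* Let $V$, $C$ and $g\in\mathrm{GL}_n(O_C)$ realize the specialization. Let $U$ be an exterior power of $N$ or of $N^*$, and let $U'$ be the same construction for $N'$. Call $v\in U$ *bounded* if $gv$ has coordinates in $L_V$.

The bounded vectors form a subisocrystal. By (P3), reducing $gv$ defines a morphism $v\mapsto\bar v$ from this subisocrystal to $U'$. Boundedness and reduction are compatible with contractions. We need two facts.

(i) The part of $U$ of maximal slope is bounded.

(ii) If $U$ and $U'$ have the same minimal slope, then $U$ has a nonzero bounded vector of that slope.

To prove them, let $r/s$ be the slope in question and put $\Psi=\epsilon^{-r}\varphi^s$. Choose a lattice in $U$ stable under $\Psi^{-1}$ in case (i), and under $\Psi$ in case (ii). By §2, the $O_C$-span of its image under $g$ has a basis that is also a basis of the standard $L_V$-module. In this basis $\Psi=Z\sigma^s$, where $Z$ is invertible over $L_V$. In case (i) $Z^{-1}$ has entries in $O_C\cap L_V=O_V$, and in case (ii) $Z$ does.

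In case (i), the part of maximal slope is spanned by vectors $v$ over $O_C$ with $\sigma^s(v)=Z^{-1}v$. Consider more generally an equation $\sigma^s(v)=Z^{-1}v+c$ with $c$ over $O_V$. The reduction $v_0$ of $v$ modulo $\epsilon$ satisfies $|v_0|^{q^s}\le\max(|v_0|,1)$, so $v_0$ has entries in $V$. The vector $(v-[v_0])/\epsilon$ satisfies an equation of the same form. By induction, $v$ has entries in $O_V$.

In case (ii), the equation $v=Z\sigma^s(v)$ has a nonzero integral solution in the special fibre. We lift it modulo successive powers of $\epsilon$. Each step is an étale system $w=Z_0w^{(q^s)}+c$, with $Z_0=Z\bmod\epsilon$, over the henselian ring $V$. So a lift exists, and by (P3) it comes from $U$.

Now let $\lambda$ occur in $\nu^c$. Suppose it occupies the positions $(m_1,m_2]$ in $\nu'$ and $(n_1,n_2]\supset(m_1,m_2]$ in $\nu$. The polygons meet at $m_1$. So (ii) gives a nonzero bounded $\eta\in\wedge^{m_1}N^*$ of minimal slope. Choose a basis $v_i\in N_{\nu_i}$ of $N$, ordered within $N_\lambda$ so that $\eta(v_1\wedge\dots\wedge v_{m_1})\ne0$.

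For $m_1<j\le n_2$, the vector $v_1\wedge\dots\wedge v_{m_1}\wedge v_j$ is bounded by (i). Its contraction with $\eta$ is a bounded vector of $N_\lambda$, which equals a nonzero multiple of $v_j$ modulo $v_1,\dots,v_{m_1}$.

Let the superscripts ${\rm b}$ and $0$ denote bounded vectors and bounded vectors with zero reduction. Since $\dim N'_\lambda=m_2-m_1$, we obtain
$$\dim N_\lambda^{\rm b}\ge n_2-m_1,\qquad\dim N_\lambda^0\ge n_2-m_2.$$
The same argument for the dual gives
$$\dim(N_\lambda^*)^{\rm b}\ge m_2-n_1,\qquad\dim(N_\lambda^*)^0\ge m_1-n_1.$$

The pairing of a bounded vector with a bounded form lies in $L$, so it equals the pairing of their reductions. Thus $N_\lambda^{\rm b}\perp(N_\lambda^*)^0$ and $N_\lambda^0\perp(N_\lambda^*)^{\rm b}$. As $\dim N_\lambda=n_2-n_1$, all four inequalities are equalities.

Summing over $\lambda$ gives $N^0\subset N^{\rm b}\subset N_1$ with two properties. Reduction identifies $N^{\rm b}/N^0$ with $N'^c$. Every linear form on $N$ that kills $N^0\oplus N_2$ is bounded.

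Let $\bar\Lambda\subset N'^c$ be the image of $\Lambda_1\cap N^{\rm b}$. Since $g$ is integral, $\bar\Lambda\subset\Lambda'$. Conversely, take a linear form on $N'^c$ that is integral on $\bar\Lambda$. Its pullback to $N^{\rm b}$ extends to a form on $N$ that is integral on $\Lambda_1$ and zero on $N_2$. This extension is bounded. Its reduction is integral on $\Lambda'$ and extends the given form. By duality, $\Lambda'\cap N'^c\subset\bar\Lambda$. ∎

If $\Lambda'=H(\nu')$, then $\Lambda'\cap N'^c=H(\nu^c)$. So for the "only if" statements it suffices to choose $\Lambda_1$ having no subquotient of the above kind isomorphic to $H(\nu^c)$.

**Necessity in C(1).** Take for $\Lambda_2$ any Dieudonné lattice, and for $\Lambda_1$ the Dieudonné lattice generated by a cyclic vector of $N_1$. Then $\Lambda_1$ has $a$-number at most one.

Modulo $\epsilon$, the $a$-number is the codimension of the sum of the images of $\varphi$ and $\epsilon\varphi^{-1}$. It is also the dimension of the intersection of their kernels. So it does not increase on passing to saturated sublattices or to torsion-free quotients. Proposition 7 therefore gives $a(\nu^c)\le1$.

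**Necessity in C(2).** Put $s=n!$, and let $\Psi$ act as $\epsilon^{-s\lambda}\varphi^s$ on the slope $\lambda$ part of any isocrystal of rank at most $n$. It commutes with morphisms and preserves minimal lattices. As $(N_1,\Psi)$ has slope zero, it has a basis $v_0,\dots,v_{r-1}$ with $\Psi v_i=v_{i+1}$, indices being taken modulo $r$.

Take $\Lambda_1=\bigoplus_iO\epsilon^iv_i$. The operator $\epsilon\Psi$ preserves $\Lambda_1$, and modulo $\epsilon$ its kernel and cokernel have dimension one. On every subquotient they therefore have dimension at most one. But $\epsilon\Psi$ is zero on $H(\nu^c)/\epsilon$. So $H(\nu^c)$ has rank at most one.

**The bound $n\le6$.** After a central twist, every minuscule $\mu$ has the form in C(1). There are always at least two non-common indices.

Suppose there are exactly two, $i$ and $i+1$. Then $\nu'_i=\nu'_{i+1}=\frac12$ and $\nu_i>\frac12>\nu_{i+1}$. Integrality of break points forces $(\nu_i,\nu_{i+1})=(1,0)$. All common entries are then $0$ or $1$, so $a(\nu^c)=0$.

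Otherwise the integer $a(\nu^c)$ is at most $(n-3)/2$, which is less than $2$ when $n\le6$.

For $n\ge7$, the pair
$$\nu=\big(1,\tfrac12^{(6)},0^{(n-7)}\big),\qquad\nu'=\big(\tfrac23^{(3)},\tfrac12^{(4)},0^{(n-7)}\big)$$
has $a(\nu^c)=2$. Here the exponents denote multiplicities. This completes the proof of Theorem C. ∎

## 7. Proof of Corollary D

Apply Theorem B(3) to $\mathrm{GSp}_{2g}$ over $\mathbb Z_p$. Its proof gives a specialization over $V_0$, hence a Dieudonné module over $V_0$ with a perfect alternating form. Since $V_0$ is strictly henselian, we can rescale the form so that Frobenius has multiplier $p$.

Over a perfect ring, $p$-divisible groups are equivalent to Dieudonné modules [La, Thm. D]. So we obtain a principally polarized $p$-divisible group $\mathcal X$ over $V_0$. After a further rescaling by $\mathbb Z_p^\times$, its generic fibre is the polarized group defining the given leaf. Its special fibre $X_0$ is superspecial, because $\varphi^2\Lambda=p\Lambda$ on the leaf $\mathcal C_\tau$.

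A superspecial $p$-divisible group has a unique principal polarization up to isomorphism [LO, Prop. 6.1]. So $X_0$ is the polarized $p$-divisible group of any chosen superspecial point $A_0$.

We claim that $\mathcal X$, with its polarization, is constant modulo $\pi^r$ for some $r>0$. The ring $V_0/\pi$ is isomorphic to $O_{C^\sharp}/p$ for a complete algebraically closed extension $C^\sharp$ of $\mathbb Q_p$. Over such a ring every $p$-divisible group is quasi-isogenous to a constant one [SW, Thm. 5.1.4]. Choose a quasi-isogeny to the constant group $X_0$ that is the identity on the special fibre.

Integrality of this quasi-isogeny and of its inverse is a finitely presented condition. It holds modulo the maximal ideal, hence modulo some $\pi^r$.

The group $X_0$ and its dual have models over $\mathbb F_{p^2}$ with Frobenius $-p$. Any homomorphism between them therefore equals its own $p^2$-Frobenius twist, and so is constant over a local ring. Thus the polarizations agree too, and the claim follows.

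By the Serre–Tate theorem and Grothendieck's algebraization theorem, $\mathcal X$ comes from a principally polarized abelian scheme over $V_0$ with special fibre $A_0$. Its generic fibre lies in the given leaf. ∎
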